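\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Pullback Fibre Sequence for Yoneda Ext}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{homotopy type theory, homological algebra, Yoneda Ext}

\usepackage{tikz-cd}

\DeclareMathOperator{\SES}{SES}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\pt{\mathrm{pt}}
\newcommand\ap{\mathrm{ap}}
\newcommand\jeq{\equiv}
\newcommand\xra{\xrightarrow}
\newcommand\splice{\circledcirc}

\begin{document}

\maketitle

\begin{abstract}
  Flaten proved in homotopy type theory that pulling back along a short exact sequence gives a fibre sequence of types of extensions.
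  We give a short proof of this theorem, valid for modules over any ring.
  By comparing the universal properties of a pullback and of a quotient, we identify each fibre of the comparison map with a based path space.
  This removes both of the coherence computations in the original argument.
  We also derive the contravariant long exact sequence of Yoneda Ext from a single amalgamation lemma, without using Schanuel's lemma or the Baer sum.
\end{abstract}

\section{Introduction}

Yoneda's description of Ext by exact sequences~\cite{Yoneda1954,Yoneda1960} needs no resolutions, and is therefore well suited to homotopy type theory (HoTT).
In that setting the short exact sequences \(G \to X \to B\) form a pointed \(1\)-type \(\SES(B,G)\), whose set of components is \(\Ext^1(B,G)\) and whose loop space is \(\Hom(B,G)\).
The central result of Flaten's development of this theory~\cite[Theorem~13]{Fla23} lifts the six-term exact sequence to these types.
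We prove it in \cref{sec:fibre}, for modules over an arbitrary ring.

\theoremstyle{plain}
\newtheorem*{introfibre}{\cref{thm:fibre}}
\begin{introfibre}
  For every short exact sequence \(A \xra{i} E \xra{p} B\) and every module \(G\), the pointed maps
  \(\SES(B,G) \xra{p^*} \SES(E,G) \xra{i^*} \SES(A,G)\)
  form a fibre sequence.
\end{introfibre}

We know of two earlier proofs in HoTT.
Flaten constructs a section of the comparison map \(c : \SES(B,G) \to \fib_{i^*}\), and then contracts each fibre of \(c\) onto it.
Each step involves a coherence between explicit isomorphisms of iterated pullbacks, which is settled by a computation in Coq~\cite[Lemmas~16 and~17]{Fla23}.
Christensen and Flaten~\cite{CF} instead classify extensions by pointed maps \(K(B,2) \to K(G,3)\), an argument given only for abelian groups.

Our proof runs as follows.
A point of \(\fib_{i^*}\) is an extension \(F\) of \(E\) together with a lift \(s : A \to F\) of \(i\).
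A path from this point to \(c(Y)\) is a map of extensions \(F \to Y\) over \(p\) which kills \(s\), and this is the same as a path \(F/sA = Y\).
So the fibre of \(c\) is \(\sum_Y (F/sA = Y)\), which is contractible.
The quotient \(F/sA\) is the one used by Flaten, and its role is classical: the principle that extensions of a quotient are extensions split over the submodule appears, for instance, in Grothendieck's work~\cite{SGA7}.
Our simplification is to compute the whole fibre at once from the universal property of this quotient, so that there is no section or contraction to verify.

In \cref{sec:les}, which is independent of \cref{sec:fibre}, we treat the second theorem of that paper~\cite[Theorem~26]{Fla23}.

\newtheorem*{introles}{\cref{thm:les}}
\begin{introles}
  With the same hypotheses, the following sequence of pointed sets is exact:
  \[ \cdots \xra{i^*} \Ext^n(A,G) \xra{- \splice E} \Ext^{n+1}(B,G) \xra{p^*} \Ext^{n+1}(E,G) \xra{i^*} \cdots. \]
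\end{introles}

Flaten follows Schanuel's argument from~\cite[Chapter~XII.5]{Mac63}, an induction on three equivalent conditions.
We carry a single condition through the induction, namely the Mayer--Vietoris axiom of Brown's representability theorem~\cite{Brown}.
Several of the ingredients are known.
The passage from \(\Ext^n\) to \(\Ext^{n+1}\) is Yoneda's tensor product of functors~\cite{Yoneda1960}, a set-valued form of Buchsbaum's satellite~\cite{Buchsbaum}; see~\cite{GNP} for a recent additive treatment.
It is also known that congruent extensions can be connected in two steps, and Fritsch~\cite{Fritsch} showed that a closer study of the congruence relation can replace Schanuel's lemma.

\subparagraph*{Notation and conventions}
We work in the type theory of~\cite{hottbook}, without choice or excluded middle.
Modules are left modules over a fixed ring, and lie in a fixed univalent universe.
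Over \(\mathbb{Z}\), our \(\SES\) is the type called \texttt{AbSES} in~\cite{Fla23}.
Surjectivity and exactness refer to \emph{mere} (propositionally truncated) existence, and we pick witnesses only when proving propositions.
It is convenient to orient paths so that \(\fib_f(y) :\jeq \sum_x (y = f(x))\), and so that a pointed map comes with a path \(\pt = f(\pt)\).

\section{Preliminaries}

\subsection{Homotopy Type Theory}

We use the following standard facts from~\cite{hottbook}.
Based path spaces \(\sum_y (x = y)\) are contractible (Lemma~3.11.8).
A path in a \(\Sigma\)-type is a path between first components along which the second components agree (Theorem~2.7.2).
A fibrewise equivalence induces an equivalence of total spaces (Theorem~4.7.7), and a surjective embedding is an equivalence (Theorem~4.6.3).
Paths between structured sets are structure-preserving bijections (Section~9.8).
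Finally, two elements of a set quotient are equal just when their representatives are merely joined by a finite zigzag (Lemma~10.1.8, applied to the generated equivalence relation).

Pointed maps \(U \xra{f} V \xra{g} W\), with a pointed homotopy from the constant map to \(gf\), form a \textbf{fibre sequence} if the induced map \(U \to \fib_g :\jeq \fib_g(\pt)\) is an equivalence.

\subsection{Paths Between Short Exact Sequences}

We name an element \(G \xra{j_X} X \xra{q_X} B\) of \(\SES(B,G)\) by its middle module.
The base point is \(G \oplus B\).
Given \(g : C \to B\), \(X : \SES(C,G)\) and \(Y : \SES(B,G)\), consider the set of homomorphisms
\[ \Hom_g(X,Y) :\jeq \{\, u : X \to Y \mid u j_X = j_Y, \ q_Y u = g q_X \,\}. \]
The \textbf{pullback} \(g^*Y : \SES(C,G)\) has middle module \(\{(y,t) : Y \oplus C \mid q_Y(y) = g(t)\}\), inclusion \((j_Y,0)\) and projection \(\pr_2\).
A path \(\alpha\) between short exact sequences induces by transport a map \(\bar\alpha\) between their middle modules.

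\begin{lemma} \label{lem:paths}
  For \(X, X' : \SES(C,G)\), \(Y : \SES(B,G)\) and \(g : C \to B\), we have equivalences
  \[ (X = X') \simeq \Hom_{\id}(X,X') \qquad \text{and} \qquad (X = g^*Y) \simeq \Hom_g(X,Y), \]
  given by \(\alpha \mapsto \bar\alpha\) and \(\alpha \mapsto \pr_1 \bar\alpha\), respectively.
\end{lemma}

\begin{proof}
  Paths \(X = X'\) correspond to the bijections in \(\Hom_{\id}(X,X')\), and every \(u\) in this set is a bijection by the usual short five argument.
  Indeed, if \(u(x) = 0\) then \(q_X(x) = 0\), so \(x = j_X(\gamma)\) with \(j_{X'}(\gamma) = 0\), whence \(x = 0\).
  Given \(x' : X'\), pick \(x\) with \(q_X(x) = q_{X'}(x')\).
  Then \(x' - u(x) = j_{X'}(\gamma)\) for some \(\gamma\), so \(x' = u(x + j_X(\gamma))\).

  The second equivalence follows from the first, because \(u \mapsto (u,q_X)\) is a bijection \(\Hom_g(X,Y) \to \Hom_{\id}(X,g^*Y)\).
\end{proof}

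The map \(g^*\) is pointed by the path \(\iota_g : \pt = g^*(\pt)\) which corresponds to \(\id_G \oplus g\).

\section{The Pullback Fibre Sequence} \label{sec:fibre}

\begin{theorem} \label{thm:fibre}
  For every short exact sequence \(A \xra{i} E \xra{p} B\) and every module \(G\), the pointed maps
  \(\SES(B,G) \xra{p^*} \SES(E,G) \xra{i^*} \SES(A,G)\)
  form a fibre sequence.
\end{theorem}

We begin by spelling out the null-homotopy and the comparison map.
For \(F : \SES(E,G)\), let \(L(F)\) be the set of homomorphisms \(s : A \to F\) with \(q_F s = i\).
By path induction, transport in \(L\) along \(\alpha\) is \(s \mapsto \bar\alpha s\).
A map in \(\Hom_i(G \oplus A, F)\) is \(j_F\) on the first summand and an arbitrary element of \(L(F)\) on the second, so \cref{lem:paths} gives
\begin{equation} \label{eq:lifts}
  (\pt = i^*F) \ \simeq \ L(F), \qquad \text{and hence} \qquad \fib_{i^*} \ \simeq \ \sum_{F : \SES(E,G)} L(F).
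\end{equation}

Since \(pi = 0\), each \(Y : \SES(B,G)\) has the lift \((0,i) : L(p^*Y)\).
The corresponding path \(h_Y : \pt = i^*p^*Y\) is the canonical one, \(\pt = 0^*Y = (pi)^*Y = i^*p^*Y\), as both have underlying map \((\gamma,a) \mapsto ((j_Y\gamma, ia),a)\).
The homotopy \(h\) is pointed.
Indeed, the pointing \(\iota_i \cdot \ap_{i^*}(\iota_p)\) of \(i^*p^*\) is the transport of \(\iota_i\) along \(\iota_p\), so it corresponds under~\eqref{eq:lifts} to the lift \(a \mapsto \bar\iota_p(0,ia) = ((0,0),ia)\), as does \(h_{\pt}\).
Under~\eqref{eq:lifts}, the map induced by \(h\) is
\[ c(Y) :\jeq \big(p^*Y, (0,i)\big). \]

\begin{proof}[Proof of \cref{thm:fibre}]
  Fix \(F : \SES(E,G)\) and \(s : L(F)\).
  We show that \(\fib_c(F,s)\) is contractible.
  Let \(\pi : F \to Q :\jeq F/sA\) be the quotient map, and put \(j_Q :\jeq \pi j_F\).
  Since \(p q_F s = pi = 0\), the surjection \(p q_F\) descends to a surjection \(q_Q : Q \to B\), and \(q_Q j_Q = 0\).
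  These maps make \(Q\) an element of \(\SES(B,G)\):
  \begin{itemize}
  \item If \(j_F(\gamma) = s(a)\), then applying \(q_F\) gives \(i(a) = 0\). So \(a = 0\) and \(\gamma = 0\), and \(j_Q\) is injective.
  \item If \(p q_F(x) = 0\), then \(q_F(x) = i(a)\) for some \(a\). So \(x - s(a)\) is in the image of \(j_F\), and \(\pi(x)\) is in the image of \(j_Q\).
  \end{itemize}
  Now for every \(Y : \SES(B,G)\) we have
  \begin{align*}
    \big((F,s) = c(Y)\big)
    \ &\simeq \ \textstyle\sum_{\alpha : F = p^*Y} \big(\bar\alpha s = (0,i)\big) && \text{(paths in a \(\Sigma\)-type)} \\
      &\simeq \ \{\, u : \Hom_p(F,Y) \mid us = 0 \,\} && \text{(\cref{lem:paths})} \\
      &\simeq \ \Hom_{\id}(Q,Y) && \text{(universal property of \(Q\))} \\
      &\simeq \ (Q = Y) && \text{(\cref{lem:paths}).}
  \end{align*}
  In the second step \(\bar\alpha = (u,q_F)\), so that \(\bar\alpha s = (us,i)\).
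  In the third step \(u = v\pi\) for a unique homomorphism \(v : Q \to Y\), and since \(\pi\) is surjective the two equations defining \(\Hom_p(F,Y)\) become \(v j_Q = j_Y\) and \(q_Y v = q_Q\).

  Summing over \(Y\) gives \(\fib_c(F,s) \simeq \sum_Y (Q = Y)\), which is contractible.
\end{proof}

\section{The Long Exact Sequence} \label{sec:les}

\subsection{Higher Ext as a Satellite}

We recall the definitions from~\cite[Section~5.1]{Fla23}, in which \(f_*X\) denotes the pushout of an extension \(X\) along \(f\).
Put \(\ES^0 :\jeq \Hom\), \(\ES^1 :\jeq \SES\) and, for \(n \geq 1\),
\[ \ES^{n+1}(B,G) :\jeq \sum_K \ES^n(K,G) \times \SES(B,K), \qquad g^*(F,X) :\jeq (F,g^*X). \]
A reflexive relation \(\leadsto\) on these types is defined to be equality on \(\ES^0\) and \(\ES^1\).
In higher degrees, \((F,X) \leadsto (F',X')\) means that there is a homomorphism \(f\) with \(f_*X = X'\) and \(F \leadsto f^*F'\).
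The set quotient is \(\Ext^n(B,G)\).
The splice \([F] \splice X\) is the class of \((F,X)\), except that in degree zero \(\phi \splice X\) is the class of \(\phi_*X\).

To isolate the inductive step, let \(T\) be any contravariant functor from modules to (possibly large) sets for which \(T(0)\) is a singleton.
Pulling back along \(B \to 0\) gives each \(T(B)\) a base point \(0\).
All the maps \(g^*\) are then pointed, and zero homomorphisms induce constant maps.

\begin{definition}
  A \textbf{\boldmath\(T\)-extension} \((X,x)\) of \(B\) is a short exact sequence \(K_X \to X \xra{q_X} B\) with an element \(x : T(K_X)\).
  An \textbf{arrow} \((Z,z) \to (X,x)\) \textbf{over} \(g : C \to B\) is a homomorphism \(u : Z \to X\) with \(q_X u = g q_Z\) whose restriction \(u_K : K_Z \to K_X\) satisfies \(u_K^* x = z\).
  Arrows over an identity are \textbf{vertical}.
  The \textbf{satellite} \(ST(B)\) is the set quotient of the \(T\)-extensions of \(B\) by the vertical arrows.
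\end{definition}

Arrows compose, and vertical arrows pull back to vertical arrows.
So we may put \(g^*[X,x] :\jeq [g^*X,x]\).
An arrow \(u\) over \(g\) yields a vertical arrow \((u,q_Z)\) into \((g^*X,x)\), which shows that
\begin{equation} \label{eq:arrow}
  \text{an arrow } (Z,z) \to (X,x) \text{ over } g \text{ implies } [Z,z] = g^*[X,x].
\end{equation}
Applying this to the projections \(g^*X \to X\) and their composites, we see that \(ST\) is a functor.
Write \(0_C\) for the \(T\)-extension \(0 \to C \xra{\id} C\).
An arrow \(0_C \to (X,x)\) over \(g\) is just a lift of \(g\) along \(q_X\).
Consequently \(ST(0)\) is a singleton, and \([0_C]\) is the base point of \(ST(C)\).

\begin{lemma} \label{lem:satellite}
  For every \(n \geq 0\), the map \([X,x] \mapsto x \splice X\) is a natural pointed bijection from the satellite of \(\Ext^n(-,G)\) to \(\Ext^{n+1}(-,G)\).
\end{lemma}

\begin{proof}
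  By the universal property of the pushout and \cref{lem:paths}, a homomorphism \(X \to Y\) over \(B\) which restricts to \(f\) on kernels is the same as a path \(f_*X = Y\).
  The satellite is therefore the quotient by the relations \((X,f^*y) \sim (f_*X,y)\).

  For \(n = 0\), the map respects these relations because \((yf)_*X = y_*f_*X\), and its inverse is \(Y \mapsto [Y,\id_G]\).
  For \(n \geq 1\), we use the definition of \(\leadsto\).
  Taking \(f = \id\) shows that the class of \((F,X)\) depends on \(F\) only through \([F]\), and taking \(F = f^*F'\) shows that it respects the relations above.
  The inverse \((F,X) \mapsto [X,[F]]\) clearly respects \(\leadsto\).
  In both cases the inverse commutes with pullback by definition, and \([0_B]\) corresponds to the trivial sequence.
  In particular \(\Ext^{n+1}(0,G)\) is a singleton, so that the next satellite is defined.
\end{proof}

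\subsection{Amalgamation and Exactness}

\begin{theorem} \label{thm:les}
  For every short exact sequence \(A \xra{i} E \xra{p} B\) and every module \(G\), the following sequence of pointed sets, which starts with \(0 \to \Hom(B,G)\), is exact:
  \[ \cdots \xra{i^*} \Ext^n(A,G) \xra{- \splice E} \Ext^{n+1}(B,G) \xra{p^*} \Ext^{n+1}(E,G) \xra{i^*} \cdots. \]
\end{theorem}

The induction concerns pushout squares of modules in which \(m\) is injective:
\begin{equation} \label{eq:square}
  \begin{tikzcd}
    C \rar["m"] \dar["f"'] & M \dar["e"] \\
    N \rar["k"] & P
  \end{tikzcd}
\end{equation}
We call \(T\) a \textbf{Mayer--Vietoris functor} if \(T(0)\) is a singleton and, for every such square, the map \(T(P) \to T(M) \times_{T(C)} T(N)\) is surjective.
In the next three statements, \(T\) is assumed to be such a functor.

\begin{lemma}[Amalgamation] \label{lem:amalgam}
  Given a square~\eqref{eq:square} and arrows \(u : (Z,z) \to (X,x)\) over \(m\) and \(v : (Z,z) \to (Y,y)\) over \(f\), there merely is a \(T\)-extension \((W,w)\) of \(P\) with arrows \((X,x) \to (W,w)\) over \(e\) and \((Y,y) \to (W,w)\) over \(k\).
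\end{lemma}

\begin{proof}
  We may assume that \(u\) is injective, by passing to its graph.
  In detail, make \(X \oplus Z\) a \(T\)-extension of \(M\) using the surjection \(q_X \pr_1\) and the element \(\pr_1^*x : T(K_X \oplus Z)\).
  Then \((u,\id) : Z \to X \oplus Z\) is an injective arrow over \(m\), and the inclusion \(X \to X \oplus Z\) is a vertical arrow.
  So it suffices to treat \(X \oplus Z\) in place of \(X\).

  Let \(W :\jeq (X \oplus Y)/\{(ud,-vd) \mid d : Z\}\) be the pushout of \(u\) and \(v\).
  It surjects onto \(P\), and we claim that the kernel \(K_W\) is the pushout of \(u_K\) and \(v_K\).
  If \((a,b) : X \oplus Y\) vanishes in \(P\), then \((q_Xa,q_Yb) = (mq_Zd,-fq_Zd)\) for some \(d : Z\).
  Subtracting \((ud,-vd)\) moves \((a,b)\) into \(K_X \oplus K_Y\), so this module surjects onto \(K_W\).
  Moreover, \((ud,-vd)\) lies in \(K_X \oplus K_Y\) exactly when \(d\) lies in \(K_Z\), because \(m\) is injective.
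  This proves the claim.

  Since \(u_K\) is injective and \(u_K^*x = z = v_K^*y\), there merely is \(w : T(K_W)\) restricting to \(x\) and \(y\).
  The maps from \(X\) and \(Y\) to \(W\) are the required arrows.
\end{proof}

\begin{corollary} \label{cor:cospan}
  Let \(g : C \to B\). If \([Z,z] = g^*[X,x]\), then there merely are arrows \((Z,z) \to (W,w) \leftarrow (X,x)\), the first over \(g\) and the second vertical.
\end{corollary}

\begin{proof}
  Regard the conclusion as a property of \((Z,z)\).
  It holds for \((g^*X,x)\), so it suffices to show that it passes in both directions along a vertical arrow \(Z \to Z'\).
  It passes from \(Z'\) to \(Z\) by composition.
  To pass from \(Z\) to \(Z'\), amalgamate \(Z' \leftarrow Z \to W\) with \(m = \id_C\) and \(f = g\).
  This gives an arrow \(Z' \to W'\) over \(g\) and a vertical arrow \(W \to W'\), which we compose with \(X \to W\).
\end{proof}

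\begin{proposition} \label{prop:step}
  The satellite \(ST\) is a Mayer--Vietoris functor.
  For a short exact sequence \(A \xra{i} E \xra{p} B\), putting \(\delta(x) :\jeq [E,x]\) gives an exact sequence
  \[ T(B) \xra{p^*} T(E) \xra{i^*} T(A) \xra{\delta} ST(B) \xra{p^*} ST(E). \]
\end{proposition}

\begin{proof}
  Consider a square~\eqref{eq:square}, and suppose \(m^*\xi = f^*[Y,y]\).
  By \cref{cor:cospan}, \((f^*Y,y)\) has an arrow over \(m\) to some representative of \(\xi\).
  Amalgamate this with the projection to \((Y,y)\).
  By~\eqref{eq:arrow}, the resulting class in \(ST(P)\) restricts to \(\xi\) and \([Y,y]\).

  \emph{Exactness at \(T(E)\).}
  We have \(i^*p^* = 0\).
  The converse is the Mayer--Vietoris condition for \(B\), viewed as the pushout of \(i\) and \(A \to 0\).

  \emph{Exactness at \(T(A)\).}
  For \(y : T(E)\), the maps \((\id,p)\) and \((0,\id)\) are vertical arrows \((E,i^*y) \to (E \oplus B,y) \leftarrow 0_B\), so \(\delta(i^*y) = 0\).
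  Conversely, if \(\delta(x) = 0\), then \cref{cor:cospan} gives vertical arrows \((E,x) \xra{u} (W,w) \xleftarrow{t} 0_B\).
  Then \(r :\jeq \id - tq_W\) retracts \(W\) onto \(K_W\).
  Hence \(rui = u_K\) and \(x = i^*(ru)^*w\).

  \emph{Exactness at \(ST(B)\).}
  By~\eqref{eq:arrow} and \cref{cor:cospan}, \(p^*\xi = 0\) holds just when some representative \((W,w)\) of \(\xi\) receives an arrow from \(0_E\) over \(p\).
  Such an arrow is a lift \(u : E \to W\) of \(p\).
  For \(\xi = \delta(x)\) we can take \(u = \id_E\).
  Conversely, any lift \(u\) is a vertical arrow \((E,u_K^*w) \to (W,w)\), so \(\xi = \delta(u_K^*w)\).
\end{proof}

\begin{proof}[Proof of \cref{thm:les}]
  The functor \(\Hom(-,G)\) is Mayer--Vietoris by the universal property of pushouts, and \(p^*\) is injective on it because \(p\) is surjective.
  By \cref{lem:satellite} and \cref{prop:step}, every \(\Ext^n(-,G)\) is Mayer--Vietoris.
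  The exact sequences of \cref{prop:step}, in which \(\delta\) becomes \(- \splice E\), cover all remaining terms.
\end{proof}

\section{Conclusion}

We have reproved the two main theorems of~\cite{Fla23}, constructively and over any ring.
The fibre sequence needs only the description of paths between extensions, one quotient module, and a chain of four equivalences.
The long exact sequence needs one amalgamation lemma, applied uniformly from degree zero.
As in~\cite{Fla23}, it is stated for pointed sets, and exactness is unaffected by adding the group structure.
The proofs given here have not been checked in a proof assistant, and it would be natural to formalise them in the Coq-HoTT library.

\end{document}
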